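\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
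\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Self-maps of the ball and semicrossed products]{Holomorphic self-maps of the unit ball of $\bC^n$ and semicrossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi_1$ and $\phi_2$ be unital completely contractive endomorphisms of the non-commutative disc algebra $\fA_n$, $n\ge2$. We prove that their semicrossed products are isometrically isomorphic exactly when $\phi_1$ and $\phi_2$ are conjugate. An algebraic isomorphism suffices if the self-map of the ball induced by $\phi_1$ has an interior fixed point, or preserves the Bergman length of some non-zero tangent vector. It does not suffice in general: there are non-conjugate endomorphisms whose semicrossed products are completely boundedly isomorphic. For the $d$-shift algebra $\A_d$, $d\ge2$, algebraic isomorphism is equivalent to conjugacy for all endomorphisms.
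\end{abstract}

\maketitle

\section{Introduction}

This paper is about semicrossed products of the non-commutative disc algebra $\fA_n$, and of its commutative quotient $\A_n$, by arbitrary unital completely contractive endomorphisms. Such an endomorphism $\phi$ induces a holomorphic map $\hat\phi$ of the unit ball $\bB_n$ into its closure. We ask whether the semicrossed product determines $\phi$ up to conjugacy by an isometric automorphism.

Semicrossed products were introduced by Peters \cite{Pet}, and \cite{DFK} surveys their use as invariants of dynamical systems. For C*-dynamical systems, isometric isomorphism corresponds to outer conjugacy \cite{DKsimple,DKak,KR}; see \cite{KMWY} for recent work on stable isomorphism. Semicrossed products of the disc algebra were studied in \cite{HPW,BP}. Davidson and Katsoulis \cite{DKconj} classified them as algebras for all endomorphisms. The invariant is conjugacy, except that an elliptic automorphism cannot be told from its inverse.

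The closest work to the present paper is \cite{DK}. There Davidson and Katsoulis prove that, for $n\ge2$, two isometric \emph{automorphisms} of $\fA_n$, or of $\A_n$, have algebraically isomorphic semicrossed products if and only if they are conjugate. We know of no later extension to endomorphisms that are not surjective.

We settle whether their theorem extends to all endomorphisms. For $\A_n$ it does (Theorem~\ref{T:comm}). For $\fA_n$ it does if the isomorphism is isometric. It also does for algebraic isomorphisms, provided that $\hat\phi$ has a fixed point in $\bB_n$ or preserves the Bergman length of some non-zero tangent vector (Theorem~\ref{T:main}). Every automorphism satisfies the latter condition. Without these conditions the extension is false (Theorem~\ref{T:counter}). What remains true is that the endomorphisms become conjugate in the weakly closed algebra $\fL_n$, by an automorphism which need not be isometric (Theorem~\ref{T:similar}). We do not obtain a complete invariant for algebraic isomorphism in this remaining case.

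An automorphism of $\fA_n$ is determined by $\hat\phi$, so in \cite{DK} it is enough to recover that map. An endomorphism is not determined by $\hat\phi$. Worse, $\fA_n$ has many invertible elements $w$, and both $\phi$ and $w\phi(\cdot)w^{-1}$ may be completely contractive. No finite dimensional representation of $\fA_n$ separates these two maps up to similarity. The main task is to decide when the semicrossed product separates them. At an attracting fixed point it does, because of a Bessel inequality attached to boundary characters. When the orbits run quickly to the boundary it need not, because of an inequality of Kato for fractional powers.

Throughout, $2\le n<\infty$. The algebra $\fA_n$ is the norm closed unital algebra generated by the left creation operators $S_1,\dots,S_n$ on Fock space, and $\fL_n$ is its weak operator closure. Each $a\in\fL_n$ has a Fourier series $\sum a_\mu S_\mu$, indexed by words, with $\sum|a_\mu|^2\le\|a\|^2$. Every row contraction $X=(X_1,\dots,X_n)$ gives a completely contractive representation $a\mapsto a(X)$ of $\fA_n$ \cite{Pop}. The $d$-shift algebra $\A_n$ is the quotient of $\fA_n$ by its commutator ideal, and is an algebra of functions on the ball \cite{Arv}. Both algebras have character space $\ol\bB_n$. We write $\hat a$ for the Gelfand transform, so that $\widehat{\phi(a)}=\hat a\circ\hat\phi$. Every element of $\Aut(\bB_n)$ equals $\hat\alpha$ for a completely isometric automorphism $\alpha$ of $\fA_n$ \cite{V,DP,Popaut}, and $\alpha$ passes to $\A_n$.

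\section{Crossed products}\label{S:crossed}

Until the end of Section~\ref{S:ideal}, $\A$ is either $\fA_n$ or $\A_n$. An \emph{endomorphism} is always unital and completely contractive. Two endomorphisms are \emph{conjugate} if $\phi_2=\alpha\phi_1\alpha^{-1}$ for an isometric automorphism $\alpha$. We write $\Ad v(a)=vav^{-1}$.

We record two elementary facts. The bound on the Fourier coefficients gives, for $a\in\fA_n$,
\begin{equation}\label{E:extreme}
 \|a\|\le1 \text{ and } |a_\mu|=1 \quad\Longrightarrow\quad a=a_\mu S_\mu .
\end{equation}
So a contractive unital homomorphism $\phi:\A\to\A$ with $\hat\phi=\id$ is the identity. In particular, the isometric automorphisms are the completely isometric ones described above. Next, for a unit vector $x\in\bC^n$ put $S_x=\sum\bar x_iS_i$. Expanding the left side shows that every row contraction $X$ satisfies
\begin{equation}\label{E:peak}
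 \sum_i\|X_i^*\xi-\bar x_i\xi\|^2\le 2\re\ip{(I-S_x(X))\xi,\xi}.
\end{equation}

\begin{defn}
A \emph{covariant pair} for an endomorphism $\phi$ consists of a unital completely contractive representation $\pi$ of $\A$ and a contraction $K$ with $\pi(a)K=K\pi(\phi(a))$. The semicrossed product $\B_\phi=\A\times_\phi\bZ^+$ is the completion of the polynomials $\sum U^ka_k$, multiplied by the rule $aU=U\phi(a)$, in the supremum of the matrix norms given by covariant pairs.
\end{defn}

Conjugate endomorphisms clearly have completely isometrically isomorphic semicrossed products. The pair formed by $\bigoplus_{k\ge0}\pi\phi^k$ and the forward shift shows that $\|U^ka\|=\|a\|$. For $t\in\bT$, let $\beta_t$ be the isometric automorphism that fixes $\A$ and sends $U$ to $tU$. Then
\[ \int_\bT \bar t^{\,k}\beta_t(b)\,dt=U^kE_k(b) \]
defines contractions $E_k:\B_\phi\to\A$. The series $\sum U^kE_k(b)$ is Ces\`aro summable to $b$, and these series multiply formally. Since $(\phi,U)$ is a covariant pair, there is an endomorphism $\tilde\phi$ of $\B_\phi$ extending $\phi$ and fixing $U$. It satisfies
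\begin{equation}\label{E:normal}
 bU=U\tilde\phi(b)\qquad\text{for all } b\in\B_\phi .
\end{equation}

The next argument follows Donsig, Hudson and Katsoulis \cite{DHK}.

\begin{lem}\label{L:cont}
Every algebra isomorphism $\gamma:\B_{\phi_1}\to\B_{\phi_2}$ is bounded.
\end{lem}

\begin{proof}
Let $\fS$ be the set of all limits $\lim\gamma(b_m)$ with $b_m\to0$. Sinclair's stability lemma \cite[Lemma 1.6]{Sin} says that if $\gamma T=R\gamma$ for bounded operators $T$ and $R$, then the closures of $R^k\fS$ are eventually constant. Take for $T$ and $R$ the left multiplications by $\gamma^{-1}(U)$ and $U$. Then, for some $N$ and every $s\in\fS$, the element $U^Ns$ lies in the closure of $U^k\B_{\phi_2}$ for all $k$. So its Fourier coefficients all vanish, and $s=0$. Now apply the closed graph theorem.
\end{proof}

\section{The character space of $\A\times_\phi\bZ^+$}

As in \cite[\S3]{DK}, a character is determined by its values $(z,\lambda)$ on $S_1,\dots,S_n,U$, and the only relation is $\lambda z=\lambda\hat\phi(z)$. Thus the character space is
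\[ \fM_\phi=(\ol\bB_n\times\{0\})\cup(\Fix(\hat\phi)\times\ol\bD). \]
An isomorphism $\gamma:\B_{\phi_1}\to\B_{\phi_2}$ induces a homeomorphism $\gamma^*:\fM_{\phi_2}\to\fM_{\phi_1}$. The coordinates of $\gamma^*$ and of its inverse are uniform limits of polynomials.

\begin{lem}\label{L:char}
If $\phi_2\ne\id$, then $\gamma(U)$ vanishes on $\ol\bB_n\times\{0\}$.
\end{lem}

\begin{proof}
Write $\gamma^*(z,0)=(g(z),h(z))$, and suppose that $h\not\equiv0$. Then $h$ is non-zero on a dense set, so $g$ takes all of its values in $\Fix(\hat\phi_1)$. Define $p$ and $q$ on $\ol\bB_n\times\ol\bD$ by
\[ (p(z,\lambda),q(z,\lambda))=(\gamma^*)^{-1}(g(z),\lambda). \]
They are uniform limits of polynomials, and $p(z,h(z))=z$. If $q\not\equiv0$, then in the same way $p$ takes its values in $\Fix(\hat\phi_2)$. This makes $\hat\phi_2=\id$, which is excluded. Hence $q\equiv0$, and so
\begin{equation}\label{E:section}
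 h(p(z,\lambda))=\lambda .
\end{equation}
In particular $h$ has a zero. It must then have a zero $z_0$ on the sphere, for otherwise Hartogs' theorem would extend $1/h$ from a shell to the whole ball. The analytic disc $p(z_0,\cdot)$ lies in $\ol\bB_n$ and has centre $z_0\in\partial\bB_n$. So it is constant, contrary to \eqref{E:section}.
\end{proof}

\begin{cor}\label{C:id}
If $\B_\phi$ is isomorphic to $\B_{\id}$, then $\phi=\id$.
\end{cor}

\begin{proof}
Suppose that $\phi\ne\id$ and that $\gamma:\B_{\id}\to\B_\phi$ is an isomorphism. Let $m$ be a M\"obius map of $\bD$ with $m(0)\ne0$. As $U$ is central in $\B_{\id}$, there is an automorphism $\beta$ fixing $\A$ with $\beta(U)=m(U)$. Lemma~\ref{L:char} for $\gamma$ and $\gamma\beta$ shows that the character $\gamma^*(0,0)$ kills both $U$ and $m(U)$. This is impossible.
\end{proof}

\section{The ideal $\fJ_\phi$}\label{S:ideal}

Let $\fJ_\phi=\ker E_0$, which is the closure of $U\B_\phi$. For automorphisms, the invariance of this ideal is proved in \cite{DK} by means of nest representations. We use \eqref{E:normal} instead.

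\begin{lem}\label{L:ideal}
If $\phi_1,\phi_2\ne\id$, then every isomorphism $\gamma:\B_{\phi_1}\to\B_{\phi_2}$ carries $\fJ_{\phi_1}$ onto $\fJ_{\phi_2}$.
\end{lem}

\begin{proof}
By continuity and symmetry, it is enough to show that $u=E_0(\gamma(U))$ is zero. Lemma~\ref{L:char} gives $\hat u=0$, which settles the case $\A=\A_n$.

Let $\A=\fA_n$, and suppose that $u\ne0$. Its lowest homogeneous part $u'$ has degree at least one. The homomorphism $E_0\gamma$ is surjective, so by \eqref{E:normal} there are $a_i\in\fA_n$ with $S_iu=ua_i$. Comparing lowest terms gives $S_iu'=u'\ell_i$, with $\ell_i$ linear and non-zero. Hence every word occurring in $u'$ begins with the letter $i$. This cannot hold for both $i=1$ and $i=2$.
\end{proof}

We now pass to the leading Fourier coefficients of an isomorphism, as is done for C*-algebras in \cite{DKsimple,DKak}.

\begin{thm}\label{T:normal}
Let $\phi_1,\phi_2\ne\id$, and let $\gamma:\B_{\phi_1}\to\B_{\phi_2}$ be an isomorphism. After $\phi_1$ is replaced by a conjugate, there are a bounded automorphism $\sigma$ of $\A$ with $\hat\sigma=\id$ and an invertible $w\in\A$ with the following properties. Here $w_0=1$ and $w_k=\phi_2^{k-1}(w)\cdots\phi_2(w)w$.
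\begin{enumerate}
\item[(i)] $\phi_2\sigma=\Ad w\circ\sigma\phi_1$. In particular, $\hat\phi_1=\hat\phi_2$.
\item[(ii)] The sequences $w_k$ and $w_k^{-1}$ are bounded.
\item[(iii)] The formula $\gamma_0(U^ka)=U^kw_k\sigma(a)$ defines a bounded linear map $\gamma_0:\B_{\phi_1}\to\B_{\phi_2}$.
\item[(iv)] If $\gamma$ is isometric, then $\sigma$, $w$ and $w^{-1}$ are contractive.
\end{enumerate}
These properties persist if $w$ is multiplied by a scalar of modulus one.
\end{thm}

\begin{proof}
Put $\sigma=E_0\gamma|_\A$ and $w=E_1(\gamma(U))$, and let $\sigma'$, $w'$ and $w_k'$ be the corresponding objects for $\gamma^{-1}$. By Lemma~\ref{L:ideal}, $\sigma'=\sigma^{-1}$, and $\gamma(U)$ has leading term $Uw$. Consequently, if $b$ has no terms of degree less than $k$, then neither does $\gamma(b)$, and
\[ E_k(\gamma(b))=w_k\,\sigma(E_k(b)). \]
Taking $b=\gamma^{-1}(U^k)$, and then using symmetry, we get $w_k^{-1}=\sigma(w_k')$. Thus $\|w_k\|\le\|\gamma\|$ and $\|w_k^{-1}\|\le\|\gamma\|\,\|\gamma^{-1}\|$. This proves (ii) and (iv). For the relation in (i), apply $E_1\gamma$ to $aU=U\phi_1(a)$. For (iii), take
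\[ \gamma_0(b)=\int_\bT\beta_{\bar t}\,\gamma\,\beta_t(b)\,dt . \]

The maps $\hat\sigma$ and $\hat\sigma'$ are mutually inverse on $\ol\bB_n$ and holomorphic on $\bB_n$. By the maximum principle they preserve $\bB_n$. So $\hat\sigma=\hat\alpha$ for an isometric automorphism $\alpha$. Replacing $\phi_1$ by $\alpha\phi_1\alpha^{-1}$ replaces $\sigma$ by $\sigma\alpha^{-1}$, and so makes $\hat\sigma=\id$. For the last assertion, compose $\gamma$ with some $\beta_t$.
\end{proof}

We call the conclusion of this theorem the \emph{normal form}.

\section{Traces}\label{S:trace}

From now until Section~\ref{S:comm}, $\A=\fA_n$. Let $\fI_r$ be the ideal of elements having no terms of degree less than $r$. The next lemma is a version of Cartan's iteration argument. Stronger statements for automorphisms of $\fL_n$ are \cite[Corollary 6.8]{SSS} and \cite[Theorem B]{Sham}.

\begin{lem}\label{L:trace}
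In normal form, $\tr\phi_1(a)(X)=\tr\phi_2(a)(X)$ for every $a\in\fA_n$ and every row contraction $X$ of $N\times N$ matrices.
\end{lem}

\begin{proof}
Since $\hat\sigma=\id$, we have $\sigma(S_i)-S_i\in\fI_2$, and hence $(\sigma-\id)\fI_r\subset\fI_{r+1}$. By the binomial theorem, the homogeneous part of degree $r$ of $\sigma^m(a)$ is a polynomial in $m$. Its trace at $X$ is
\[ \int_\bT\bar t^{\,r}\tr\sigma^m(a)(tX)\,dt . \]
This is bounded by $N\|a\|$, because $\sigma^m(a)$ has the same spectrum as $a$. So it does not depend on $m$. Summing over $r$ in the Ces\`aro sense gives $\tr\sigma(a)(X)=\tr a(X)$.

Use this at $X$ and at the row contraction $(\phi_2(S_i)(X))_i$. With Theorem~\ref{T:normal}(i), it gives
\[ \tr\phi_2(a)(X)=\tr\phi_2\sigma(a)(X)=\tr\sigma\phi_1(a)(X)=\tr\phi_1(a)(X).\qedhere \]
\end{proof}

\begin{prop}\label{P:isom}
Assume normal form. If $\hat\phi_1$ maps $\bB_n$ into itself and its derivative preserves the Bergman length of some non-zero tangent vector, then $\phi_1=\phi_2$.
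\end{prop}

\begin{proof}
The identity of Lemma~\ref{L:trace} also holds for $\psi_i=\alpha\phi_i\beta$, for any isometric automorphisms $\alpha$ and $\beta$. The group $\Aut(\bB_n)$ is transitive on unit tangent vectors. So we may arrange that $\hat\psi_1=\hat\psi_2$ fixes $0$ and that its derivative there fixes $e_1$. Then $\psi_i(S_1)=S_1$ by \eqref{E:extreme}. As $\sum_j\psi_i(S_j)\psi_i(S_j)^*\le I$, we get $S_1^*\psi_i(S_j)=0$ for $j\ge2$.

Fix $j\ge2$ and put $d=\psi_1(S_j)-\psi_2(S_j)$. It has no constant term, and no word occurring in it begins with $1$. Take $a=S_1^rS_j$ in the trace identity and extract the part of degree $2r$. This gives
\begin{equation}\label{E:cyclic}
 \sum_{|\nu|=r}d_\nu\tr(X_1^rX_\nu)=0 .
\end{equation}
Let $\mu$ be a word of length $r\ge1$ not beginning with $1$, and let $\omega=1^r\mu$. Using matrix units indexed modulo $2r$, set $X_i=\sum_{\omega_p=i}E_{p,p+1}$. Then $\sum X_iX_i^*=I$, and $\tr(X_1^rX_\nu)$ counts the rotations of $\omega$ that equal $1^r\nu$. In the cyclic word $\omega$, just one letter different from $1$ is preceded by $r$ ones, namely the first letter of $\mu$. So \eqref{E:cyclic} reduces to $d_\mu=0$. Hence $\psi_1=\psi_2$.
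\end{proof}

\section{Attracting fixed points}\label{S:attract}

In this section we assume normal form, and suppose that $f=\hat\phi_1=\hat\phi_2$ satisfies
\[ f(0)=0\qquad\text{and}\qquad c=\|f'(0)\|<1 . \]
Our goal is to prove $\phi_1=\phi_2$. Since $\hat w_k(0)=\hat w(0)^k$, Theorem~\ref{T:normal}(ii) gives $|\hat w(0)|=1$. So we may assume that $\hat w(0)=1$. Put
\[ \Omega=\{x\in\ol\bB_n:\|f(x)\|<1\}\qquad\text{and}\qquad\Sigma=\Omega\cap\partial\bB_n . \]
The set $\Omega$ is relatively open and contains $\bB_n$. Alexander's theorem \cite{Alex} states that a proper holomorphic self-map of $\bB_n$, $n\ge2$, is an automorphism. Since $c<1$, the map $f$ is not an automorphism. So $\Sigma$ is not empty.

The first lemma restricts the bounded functionals on $\B_{\phi_1}$.

\begin{lem}\label{L:bessel}
Let $x\in\Sigma$ and $p_m=\frac1m\sum_{l=1}^mS_x^l$. For every bounded functional $\Lambda$ on $\B_{\phi_1}$, the limits $\lambda_k=\lim_m\Lambda(U^kp_m)$ exist, and $\sum_k|\lambda_k|^2<\infty$.
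\end{lem}

\begin{proof}
Extend $\Lambda$ to a C*-algebra containing $\B_{\phi_1}$, and write it as $\ip{\pi(\cdot)\xi,\eta}$ for a unital $*$-representation $\pi$. Let $K=\pi(U)$. By the mean ergodic theorem, $\pi(p_m)$ converges strongly to the orthogonal projection $e$ onto the fixed space of $\pi(S_x)$. So $\lambda_k=\ip{K^ke\xi,\eta}$. By \eqref{E:peak}, $e\pi(a)=\hat a(x)e$ for $a\in\fA_n$.

Let $k\ge1$ and $G=\pi(\phi_1^k(S_x))$. Then $eK^k=e\pi(S_x)K^k=eK^kG$. A contraction and its adjoint have the same fixed vectors, so $GK^{*k}e=K^{*k}e$. Therefore
\[ eK^{*k}e=eGK^{*k}e=\ip{f^k(x),x}\,eK^{*k}e . \]
Since $f^k(x)\in\bB_n$, we conclude that $eK^ke=0$. If $W$ is a unitary dilation of $K$, the vectors $W^ke\xi$ are therefore pairwise orthogonal. As $\lambda_k=\ip{W^ke\xi,\eta}$, Bessel's inequality finishes the proof.
\end{proof}

Next we construct functionals on $\B_{\phi_2}$ to test against this restriction. For a word $\nu$ and $a\in\fA_n$, let $a^\nu$ be the element with Fourier series $\sum_\mu a_{\nu\mu}S_\mu$. The map $a\mapsto a^\nu$ is bounded on $\fA_n$, because $a^j=S_j^*(a-\hat a(0))$ for a letter $j$ and $a^{\nu j}=(a^\nu)^j$.

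Fix a word $\nu=\nu_r\cdots\nu_1$, with $r\ge0$. For $x,y\in\ol\bB_n$, define operators on the space with orthonormal basis $\xi_0,\dots,\xi_{r+1}$ by
\[ Z_i\xi_0=x_i\xi_0+y_i\xi_1,\qquad Z_i\xi_s=\delta_{i,\nu_s}\xi_{s+1}\quad(1\le s\le r),\qquad Z_i\xi_{r+1}=0 . \]
For a polynomial $a$,
\begin{equation}\label{E:chain}
 a(Z)\xi_0=\hat a(x)\xi_0+\sum_{s=0}^r\sum_{j=1}^n y_j\,\widehat{a^{\nu_s\cdots\nu_1j}}(x)\,\xi_{s+1},
\end{equation}
and the other entries of $a(Z)$ are Fourier coefficients of $a$ or zero. So $a\mapsto a(Z)$ extends to a representation $\pi_{x,y}$ of $\fA_n$, bounded uniformly in $x$ and $y$. It is lower triangular, with diagonal $(\hat a(x),\hat a(0),\dots,\hat a(0))$. If $\|x\|=1$ and $y\perp x$, then $\sum Z_iZ_i^*=\diag(1,\|y\|^2,1,\dots,1)$, and $\pi_{x,y}$ is completely contractive.

\begin{lem}\label{L:decay}
For each compact $C\subset\Omega$ there are $M$ and $\kappa<1$ such that
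\[ \|\pi_{x,y}(\phi_2^k(a))-\hat a(0)I\|\le M\kappa^k\|a\|\qquad(x\in C,\ y\in\ol\bB_n,\ k\ge0). \]
Consequently $\pi_{x,y}(w_k)$ and $\pi_{x,y}(w_k)^{-1}$ converge, uniformly for $x\in C$.
\end{lem}

\begin{proof}
For a row contraction $X$, put $F(X)=(\phi_2(S_i)(X))_i$. Suppose that $0<\|X\|\le t<1$. For unit vectors $\xi$ and $\eta$, the function $\lambda\mapsto\ip{F(\lambda X/\|X\|)\xi,\eta}$ maps $\bD$ into $\ol\bD$, vanishes at $0$, and has derivative of modulus at most $c$ there. The Schwarz--Pick lemma gives $\|F(X)\|\le\kappa\|X\|$, with $\kappa=(t+c)/(1+ct)<1$. The Schwarz lemma also gives $\|a(X)-\hat a(0)I\|\le2\|a\|\,\|X\|$.

The tuples $(\pi_{x,y}(\phi_2(S_i)))_i$ are uniformly bounded and lower triangular, with diagonal $(f(x),0,\dots,0)$. So there are $t<1$ and a single matrix $\Delta=\diag(1,\delta,\delta^2,\dots)$ such that $X=(\Delta\pi_{x,y}(\phi_2(S_i))\Delta^{-1})_i$ has norm at most $t$ for all $x\in C$ and all $y$. For $k\ge1$,
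\[ \pi_{x,y}(\phi_2^k(a))=\Delta^{-1}a(F^{k-1}(X))\Delta , \]
and the estimate follows. Applied to $w$ and $w^{-1}$, it shows that the products $\pi_{x,y}(w_k)^{\pm1}$ converge.
\end{proof}

\begin{lem}\label{L:functional}
Let $x\in\Sigma$ and $y\in\ol\bB_n$, with $y\perp x$. Then
\[ \Lambda(U^ka)=\ip{\pi_{x,y}(a)\xi_0,\xi_{r+1}}\qquad(k\ge0,\ a\in\fA_n) \]
defines a bounded functional on $\B_{\phi_2}$.
\end{lem}

\begin{proof}
Write $\pi=\pi_{x,y}$ and $\zeta=\xi_{r+1}$, and let $H$ be the span of $\xi_0,\dots,\xi_r$. The tuples $Z^{(k)}=(\pi(\phi_2^k(S_i)))_i$ are row contractions which annihilate $\zeta$. By Lemma~\ref{L:decay}, we can choose $\ep>0$ with $\ep^2\sum_{k\ge0}\|Z^{(k)}\|^2\le1$.

Form the Hilbert space $\bC\zeta\oplus\bigoplus_{k\ge0}H_k$, where each $H_k$ is a copy of $H$. Let $W_k$ be the operator from $H\oplus\bC\zeta$ into this space which identifies $H$ with $H_k$ and sends $\zeta$ to $\ep\zeta$. Define $K$ and $T_i$ by
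\[ KW_k=W_{k+1}\qquad\text{and}\qquad T_iW_k=W_kZ_i^{(k)}\qquad(k\ge0). \]
Thus $K$ is an isometry, fixing $\zeta$ and shifting the $H_k$, while $T_i\zeta=0$. For $\eta=t\zeta+\sum\eta_k$ with $\eta_k\in H_k$,
\[ \sum_i\|T_i^*\eta\|^2=\sum_{k,i}\|Z_i^{(k)*}(\eta_k+\ep t\zeta)\|^2
 \le\sum_k\|Z^{(k)}\|^2\big(\|\eta_k\|^2+\ep^2|t|^2\big)\le\|\eta\|^2 . \]
So $T$ is a row contraction, and $a(T)W_k=W_k\pi(\phi_2^k(a))$ for all $a\in\fA_n$. Hence
\[ a(T)KW_k=W_{k+1}\pi(\phi_2^{k+1}(a))=K\phi_2(a)(T)W_k , \]
and we have a covariant pair. Finally, $\ip{K^ka(T)W_0\xi_0,\zeta}=\ep\ip{\pi(a)\xi_0,\zeta}$.
\end{proof}

The last ingredient is a uniqueness property of the sphere.

\begin{lem}\label{L:CR}
Let $Q(z,u)$ be a homogeneous polynomial in $u\in\bC^n$, whose coefficients are continuous on $\Omega$ and holomorphic on $\bB_n$. If $Q(x,\bar x)=0$ for all $x\in\Sigma$, then $Q=0$.
\end{lem}

\begin{proof}
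Let $z\in\bB_n$ and let $u$ be a unit vector. The line $z+\bC u$ meets $\ol\bB_n$ in the disc $\{p+tsu:|t|\le1\}$, where $p=z-\ip{z,u}u$ and $s=(1-\|p\|^2)^{1/2}$. This disc lies in $\Omega$ if $z$ is close to a point of $\Sigma$ and $u$ is almost orthogonal to $z$. In that case the function
\[ t\mapsto Q(p+tsu,\ t\bar p+s\bar u) \]
belongs to the disc algebra. On $\bT$ it equals $Q(x,t\bar x)=0$, where $x=p+tsu$. So it vanishes identically.

Evaluating at $t=\ip{z,u}/s$ gives $Q(z,\ol{M_zu})=0$, where
\[ M_zu=\ip{u,z}z+(1-\|z\|^2)u . \]
The operator $M_z$ is invertible, and by homogeneity $u$ may range over an open cone. Hence $Q(z,\cdot)=0$ for $z$ in an open set, and therefore for all $z$.
\end{proof}

\begin{prop}\label{P:attract}
Under the assumptions of this section, $\phi_1=\phi_2$.
\end{prop}

\begin{proof}
Let $\sigma_k=\Ad w_k\circ\sigma$. Since $w_{k+1}=\phi_2(w_k)w$, Theorem~\ref{T:normal}(i) gives
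\begin{equation}\label{E:intertwine}
 \phi_2\sigma_k=\sigma_{k+1}\phi_1 .
\end{equation}
We will show that $\sigma_k(S_l)\to S_l$ coefficientwise. By Lemma~\ref{L:decay} and \eqref{E:chain} with $y=e_j$, the limits
\[ g_i^{\nu j}=\lim_k\widehat{\sigma_k(S_i)^{\nu j}} \]
exist locally uniformly on $\Omega$, for all words $\nu$ and all letters $i,j$.

Fix $\nu$, and take $x\in\Sigma$ and $y\in\ol\bB_n$ with $y\perp x$. Write $\pi=\pi_{x,y}$, and let $V=\lim\pi(w_k)$, which is invertible. The matrix $T=\pi(\sigma(S_x))$ is lower triangular with diagonal $(1,0,\dots,0)$. Hence $\pi(\sigma(p_m))\xi_0$ converges to a vector $\eta$ with $T\eta=\eta$ and $\ip{\eta,\xi_0}=1$.

Let $\Lambda$ be the functional of Lemma~\ref{L:functional}, and apply Lemma~\ref{L:bessel} to $\Lambda\gamma_0$. It shows that
\[ \lim_m\Lambda(U^kw_k\sigma(p_m))=\ip{\pi(w_k)\eta,\xi_{r+1}} \]
tends to $0$ as $k\to\infty$. So $\ip{V\eta,\xi_{r+1}}=0$. By \eqref{E:chain}, the same argument for the shorter word $\nu_s\cdots\nu_1$ gives $\ip{V\eta,\xi_{s+1}}=0$ for $0\le s<r$. Thus $V\eta$ is a non-zero multiple of $\xi_0$, and
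\[ \lim_k\pi(\sigma_k(S_x))\xi_0=VTV^{-1}\xi_0=\xi_0 . \]
The last coordinate of this equation reads $\sum_{i,j}\bar x_iy_jg_i^{\nu j}(x)=0$.

For $j\ne l$, take $y=\bar x_le_j-\bar x_je_l$. Then Lemma~\ref{L:CR} applies to
\[ Q(z,u)=\sum_iu_i\big(u_l\,g_i^{\nu j}(z)-u_j\,g_i^{\nu l}(z)\big). \]
The coefficient of $u_l^2$ gives $g_l^{\nu j}=0$.

The Taylor coefficient of $z_l^s$ in $\widehat{a^{\nu j}}$ is $a_{\nu jl^s}$. Every word other than a power of $l$ has the form $\nu jl^s$ with $j\ne l$. So the coefficients of $\sigma_k(S_l)$ at all such words tend to $0$. Its coefficients at the powers of $l$ are those of $S_l$, because $\widehat{\sigma_k(S_l)}=z_l$. This proves that $\sigma_k(S_l)\to S_l$ coefficientwise.

The maps $\sigma_k$, $\phi_1$ and $\phi_2$ preserve each $\fI_r$. On the finite dimensional algebra $\fA_n/\fI_r$, which is generated by the $S_l$, we now have $\sigma_k\to\id$. By \eqref{E:intertwine}, $\phi_1$ and $\phi_2$ agree modulo every $\fI_r$. So they are equal.
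\end{proof}

\section{The main result}

\begin{thm}\label{T:main}
Let $\phi_1$ and $\phi_2$ be unital completely contractive endomorphisms of $\fA_n$, $n\ge2$.
\begin{enumerate}
\item The algebras $\fA_n\times_{\phi_1}\bZ^+$ and $\fA_n\times_{\phi_2}\bZ^+$ are isometrically isomorphic if and only if $\phi_1$ and $\phi_2$ are conjugate.
\item Suppose that $\hat\phi_1$ has a fixed point in $\bB_n$, or that it maps $\bB_n$ into itself and preserves the Bergman length of some non-zero tangent vector. Then the two semicrossed products are isomorphic as algebras if and only if $\phi_1$ and $\phi_2$ are conjugate.
\end{enumerate}
\end{thm}

\begin{proof}
Only the necessity of conjugacy needs proof. By Corollary~\ref{C:id}, we may assume that neither map is the identity, and pass to normal form.

(1) The map $\sigma$ is contractive and $\hat\sigma=\id$, so $\sigma=\id$. Both $w$ and $w^{-1}$ are contractions, so $|\hat w(0)|=1$, and $w$ is scalar by \eqref{E:extreme}. Now Theorem~\ref{T:normal}(i) says that $\phi_1=\phi_2$.

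(2) The second alternative is Proposition~\ref{P:isom}. Under the first, conjugate both maps by the same isometric automorphism so that the fixed point is $0$. This preserves normal form. If the derivative at $0$ has norm one, Proposition~\ref{P:isom} applies. Otherwise Proposition~\ref{P:attract} does.
\end{proof}

With no hypothesis on $\hat\phi_1$, the following holds.

\begin{thm}\label{T:similar}
Suppose that $\fA_n\times_{\phi_1}\bZ^+$ and $\fA_n\times_{\phi_2}\bZ^+$ are isomorphic as algebras. Then either $\phi_1$ and $\phi_2$ are conjugate, or they extend to endomorphisms of $\fL_n$ which satisfy $\phi_2\theta=\theta\phi_1$ for an algebra automorphism $\theta$ of $\fL_n$.
\end{thm}

\begin{proof}
Again assume normal form. If $x=\hat\phi_i(0)$ is on the sphere, then $\phi_i(S_x)=1$ by \eqref{E:extreme}. By \eqref{E:peak}, $\phi_i(S_j)=x_j1$, and so $\phi_1=\phi_2$. In view of Theorem~\ref{T:main}, we may therefore assume that $\hat\phi_2$ maps $\bB_n$ into itself and has no fixed point there. By the Denjoy--Wolff theorem for the ball \cite{Mac}, $\hat\phi_2^k(0)$ converges to a point $\tau\in\partial\bB_n$.

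For bounded sequences in $\fL_n$, weak operator convergence is the same as coefficientwise convergence, and the same as pointwise convergence on strict row contractions of matrices. Multiplication is jointly continuous for this convergence. By the maximum principle, $F_i(X)=(\phi_i(S_j)(X))_j$ is a strict row contraction whenever $X$ is. Approximating by Ces\`aro means, we see that $\phi_i$ extends to $\fL_n$ by $\phi_i(a)(X)=a(F_i(X))$. Likewise $\sigma^{\pm1}$ extend, since they are bounded and preserve each $\fI_r$. These extensions are continuous on bounded sequences, so Theorem~\ref{T:normal}(i) holds on $\fL_n$.

Fix a strict row contraction $X$ of matrices and a unit vector $\xi$. The functions $\lambda\mapsto\ip{S_\tau(F_2^k(\lambda X))\xi,\xi}$ are bounded by $1$ on a disc of radius greater than one, and their values at $0$ tend to $1$. So their values at $1$ tend to $1$ as well. By \eqref{E:peak}, $F_2^k(X)\to\tau I$. Hence $\phi_2^k(w)\to\hat w(\tau)1$. The products $\hat w_k(0)=\prod_{j<k}\hat w(\hat\phi_2^j(0))$ are bounded above and below, so $|\hat w(\tau)|=1$. We may assume that $\hat w(\tau)=1$.

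Along a subsequence, $w_k$ and $w_k^{-1}$ converge to an invertible $v\in\fL_n$ and its inverse. From $\phi_2(w_k)w=\phi_2^k(w)w_k$ we get $\phi_2(v)w=v$. Then $\theta=\Ad v\circ\sigma$ satisfies $\phi_2\theta=\theta\phi_1$.
\end{proof}

Shamovich \cite[Theorem B]{Sham} has recently shown that an automorphism of $\fL_n$ which acts trivially on $\bB_n$ is inner. So $\theta$ is the product of an isometric automorphism and a similarity.

\section{Examples}

The first example shows that the converse of Theorem~\ref{T:similar} fails, even for similarities from $\fA_n$.

\begin{eg}
Let $\phi_1(S_i)=S_i/10$ and $v=1+S_1/2$, and put $\phi_2=\Ad v\circ\phi_1\circ\Ad v^{-1}$. Then $\phi_2(S_i)=uS_iu^{-1}/10$, where $u=v\phi_1(v)^{-1}$. Since $\|u\|\,\|u^{-1}\|<10$, the map $\phi_2$ is completely contractive. It differs from $\phi_1$, because $u$ does not commute with $S_2$.

If $\phi_2=\alpha\phi_1\alpha^{-1}$ with $\alpha$ isometric, then $\hat\alpha$ commutes with $z\mapsto z/10$, and so fixes $0$. Thus $\alpha$ is a unitary change of generators and commutes with $\phi_1$, a contradiction. By Theorem~\ref{T:main}, the two semicrossed products are not isomorphic.
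\end{eg}

We now show that the hypothesis in Theorem~\ref{T:main}(2) cannot be dropped. Put
\[ L=1-S_1,\qquad\ep=\tfrac1{24},\qquad h=\ep LS_2L,\qquad w=1+h , \]
and define
\[ \phi_1(S_1)=\tfrac12(1+S_1),\qquad\phi_1(S_j)=0\quad(j\ge2),\qquad\phi_2=\Ad w^{-1}\circ\phi_1 . \]
Note that $\phi_1(w)=\phi_2(w)=1$. Hence $\phi_2^k=\Ad w^{-1}\circ\phi_1^k$ for $k\ge1$.

\begin{lem}\label{L:nonconj}
The map $\phi_2$ is completely contractive, and is not conjugate to $\phi_1$.
\end{lem}

\begin{proof}
We have $\phi_2(S_j)=0$ for $j\ge2$, and $\phi_2(S_1)=1-M/2$ with $M=w^{-1}Lw$. Since $w^{-1}L=L(1+\ep S_2L^2)^{-1}$,
\[ M=L+LgL,\qquad\text{where}\quad g=\ep(1+\ep S_2L^2)^{-1}(S_2S_1-S_1S_2). \]
Here $\|g\|\le2\ep/(1-4\ep)=1/10$. For a vector $\xi$, put $\rho=\re\ip{L\xi,\xi}$. As $S_1$ is a contraction, $\|L\xi\|^2$ and $\|L^*\xi\|^2$ are at most $2\rho$. So $\re\ip{M\xi,\xi}\ge0.8\rho$ and $\|M\xi\|^2\le(1.2)^2\cdot2\rho$. Thus
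\[ \|(1-M/2)\xi\|^2\le\|\xi\|^2-0.8\rho+0.72\rho\le\|\xi\|^2 , \]
and $\phi_2$ is completely contractive.

The range of $\phi_1$ lies in the disc algebra generated by $S_1$, where the norm equals the spectral radius. The same is then true on the range of any conjugate of $\phi_1$. However, $\phi_2(2S_1-1)=w^{-1}S_1w$ has spectral radius $1$ and Gelfand transform $z_1$, and it is not $S_1$. By \eqref{E:extreme}, its norm exceeds $1$.
\end{proof}

Let $D=L^{1/4}\in\fA_n$. The next lemma is a special case of a theorem of Kato \cite{Kato} on accretive operators. We include a short proof.

\begin{lem}\label{L:kato}
In every completely contractive representation of $\fA_n$,
\[ \|D\xi\|\le\sqrt2\,\|D^*\xi\|\qquad\text{and}\qquad\|D^*\xi\|\le\sqrt2\,\|D\xi\| . \]
Consequently $-DD^*\le ww^*-I\le DD^*$.
\end{lem}

\begin{proof}
The function $q(z)=(1-z)^{1/4}$ satisfies $|q|^2\le\sqrt2\re q^2$ on $\bT$. If $W$ is a unitary dilation of the image of $S_1$, then both $\|D\xi\|^2$ and $\|D^*\xi\|^2$ are at most
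\[ \|q(W)\xi\|^2\le\sqrt2\re\ip{D^2\xi,\xi}\le\sqrt2\,\|D\xi\|\,\|D^*\xi\| . \]
This gives the two inequalities. Now $h=Dg'D$, where $g'=\ep D^3S_2D^3$ has norm at most $2^{3/2}\ep$. Hence
\[ |\ip{(h+h^*+hh^*)\xi,\xi}|\le(8\ep+12\ep^2)\|D^*\xi\|^2\le\|D^*\xi\|^2 .\qedhere \]
\end{proof}

\begin{thm}\label{T:counter}
For every $n\ge2$, the endomorphisms $\phi_1$ and $\phi_2$ above are not conjugate, but $\fA_n\times_{\phi_1}\bZ^+$ and $\fA_n\times_{\phi_2}\bZ^+$ are completely boundedly isomorphic.
\end{thm}

\begin{proof}
Let $(\phi,\psi,u,d)$ be either of
\[ (\phi_1,\ \phi_2,\ w,\ w^{-1}D)\qquad\text{and}\qquad(\phi_2,\ \phi_1,\ w^{-1},\ D). \]
In both cases $\psi=\Ad u^{-1}\circ\phi$ and $\phi(u)=1$. Since $D$ commutes with the range of $\phi_1$, we also have $\psi^k(a)d=d\,\phi_1^k(a)$ for $k\ge1$.

Represent $\B_\phi$ completely isometrically on a Hilbert space, and put $V=Uu$. Then $aV=V\psi(a)$, and $V^k=U^ku$ for $k\ge1$. We show that one similarity makes $V$ a contraction and $(S_1,\dots,S_n)$ a row contraction.

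Since $\phi_1^k(D)=2^{-k/4}D$, the norm of $DU^k=U^k\phi^k(D)$ is $O(2^{-k/4})$. By Lemma~\ref{L:kato}, the same holds for $D^*U^k$. So $\|D^*U^kD\|\le C2^{-k/4}$ for some $C$ and all $k\ge0$. Let $W$ be a unitary dilation of $U$. For finitely many vectors $\eta_k$,
\[ \Big\|\sum_kU^kD\eta_k\Big\|^2\le\Big\|\sum_kW^kD\eta_k\Big\|^2
 \le C\sum_{j,k}2^{-|j-k|/4}\|\eta_j\|\,\|\eta_k\|\le C'\sum_k\|\eta_k\|^2 . \]
So the row $[U^kD]_{k\ge1}$ is bounded. The element $ud$ is either $D$ or $w^{-1}D=D(1+g'D^2)^{-1}$, with $g'$ as in the proof of Lemma~\ref{L:kato}. Hence the row $[V^kd]_{k\ge1}$ is bounded too, and
\[ P=I+\sum_{k\ge1}V^kdd^*V^{*k} \]
is a positive invertible operator.

From $S_iV^kd=V^kd\,\phi_1^k(S_i)$ we get $\sum_iS_iPS_i^*\le P$. Also
\[ P-VPV^*=I-U\,u(I-dd^*)u^*\,U^* . \]
In the two cases, the inequality $u(I-dd^*)u^*\le I$ is equivalent to $ww^*-DD^*\le I$ and to $I-DD^*\le ww^*$, respectively. Both hold by Lemma~\ref{L:kato}. Therefore $VPV^*\le P$.

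It follows that $a\mapsto P^{-1/2}aP^{1/2}$ and $P^{-1/2}VP^{1/2}$ form a covariant pair for $\psi$. So there is a completely bounded homomorphism $\B_\psi\to\B_\phi$ which fixes $\fA_n$ and sends $U$ to $Uu$. The homomorphisms obtained in the two cases are inverse to each other. The non-conjugacy is Lemma~\ref{L:nonconj}.
\end{proof}

\section{Semicrossed products of $\A_d$}\label{S:comm}

For the $d$-shift algebra there are no similarities to remove, and no hypothesis on the endomorphisms is needed.

\begin{thm}\label{T:comm}
Let $\phi_1$ and $\phi_2$ be unital completely contractive endomorphisms of $\A_d$, $2\le d<\infty$. The following are equivalent.
\begin{enumerate}
\item $\phi_1$ and $\phi_2$ are conjugate.
\item $\A_d\times_{\phi_1}\bZ^+$ and $\A_d\times_{\phi_2}\bZ^+$ are completely isometrically isomorphic.
\item $\A_d\times_{\phi_1}\bZ^+$ and $\A_d\times_{\phi_2}\bZ^+$ are isomorphic as algebras.
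\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Assume (3). If either map is the identity, use Corollary~\ref{C:id}. Otherwise Theorem~\ref{T:normal} gives $\hat\phi_1=\hat\phi_2$, after $\phi_1$ is replaced by a conjugate. The Gelfand transform of $\A_d$ is injective, so $\phi_1=\phi_2$.
\end{proof}

\end{document}
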